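\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}
\title{Generators for the Annihilators of Indicator Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Write $D_{\C}$ for the Weyl algebra, i.e., the ring of linear differential operators on $\R^n$ with complex polynomial coefficients. The \underline{annihilator} $\Ann(u)$ of a distribution $u$ on $\R^n$ is the left ideal of all $P\in D_{\C}$ such that $Pu=0$.

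We give an algorithm that produces generators for $\Ann(\I_E)$, where $\I_E$ is the indicator function of an arbitrary semialgebraic set $E\subset\R^n$. Equivalently, we find all the linear differential equations with polynomial coefficients obeyed by the Fourier transform of $\I_E$.

The sets and polynomials we receive as input are defined over the real algebraic numbers. The annihilator need not be defined over the algebraic numbers (see Example \ref{ex3}), so we need a larger supply of coefficients. A \underline{period} is a finite sum $\sum_\nu c_\nu\vol(\Omega_\nu)$, where each $c_\nu$ is algebraic and each $\Omega_\nu\subset\R^{d_\nu}$ is a bounded semialgebraic set defined over the real algebraic numbers. These are the periods of Kontsevich and Zagier \cite{KZ}; see \cite{ViuSos}. We specify a period by listing the $c_\nu$ and $\Omega_\nu$. From that list it can be evaluated to any precision.

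The \underline{equality problem} is to decide whether two such sets have the same volume. No algorithm for it is known \cite{KZ}, and our main result does not need one.

\begin{theorem}\label{thm1}
Given a semialgebraic set $E\subset\R^n$, a nonzero polynomial $f$ that is positive on $E$, and a rational number $\lambda\geq0$, we can compute finitely many operators that generate $\Ann(\I_Ef^\lambda)$ and whose coefficients are periods. We can also compute the composition factors of the module $D_{\C}\cdot\I_Ef^\lambda$.
\end{theorem}

The function $s\mapsto\I_Ef^s$ extends to a meromorphic family of distributions on the whole complex plane. For its Laurent coefficients, the equality problem is exactly the obstruction.

\begin{theorem}\label{thm2}
Given an oracle for the equality problem, we can compute generators, with periods as coefficients, for the annihilator of any Laurent coefficient of $\I_Ef^s$ at any rational point. Conversely, an algorithm for this task, even for residues alone, would solve the equality problem.
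\end{theorem}

The closest earlier work is due to Oaku and to Tveiten. Oaku \cite{Oaku13} computes a holonomic ideal contained in the annihilator of $(f_1)_+^{\lambda_1}\cdots(f_m)_+^{\lambda_m}$, in particular of a product of Heaviside functions. He notes that it can be smaller than the annihilator, and leaves open when the two agree. Tveiten \cite{Tveiten} computes the annihilator when $E$ is a polytope. To our knowledge, no algorithm was known for sets with curved boundaries. In Section \ref{secV} we obtain the exact annihilator for every rational exponent in the range of Oaku's algorithm.

The problem of computing the annihilators of the Laurent coefficients of $f_+^s$ was raised by Oaku \cite{Oaku16}, who solved it for the principal part at $s=-1$ when $f$ has normal crossings. See also \cite{Oaku14}, and see \cite{OakuOp} for holonomic subideals in general. That problem is posed for analytic germs; Theorem \ref{thm2} concerns its global, polynomial version. Our proof of the converse in Theorem \ref{thm2} uses sets $E$ other than $\{f>0\}$.

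Three examples will show what has to be done.

\begin{example}[Compare \cite{Oaku13}]\label{ex1}
Let $n=1$, $E=\{x>0\}$, $E'=\{x^2>0\}$.
\end{example}

Both indicator functions satisfy $x\partial u=0$. The module $M=D_{\C}/D_{\C}x\partial$ has length two, and the class of $\partial$ generates a simple submodule. Since $\partial\I_E=\delta$ and $\partial\I_{E'}=0$, the annihilators are $D_{\C}x\partial$ and $D_{\C}\partial$, respectively.

The general situation is similar. Algebra supplies a holonomic module $M$ and a map $\phi$ from $M$ onto $D_{\C}\cdot u$. We have to find the submodule $K=\ker\phi$.

\begin{example}\label{ex2}
Let $E\subset\R^2$ be a union of open coordinate quadrants.
\end{example}

Now $\partial_1\partial_2\I_E=\nu\delta$, where $\nu$ is the number of quadrants of $E$ on which $x_1x_2>0$, minus the number on which $x_1x_2<0$. So an integer decides whether $\partial_1\partial_2$ belongs to $K$. We will see that the length of $K$ is always determined by a finite topological calculation.

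\begin{example}\label{ex3}
In $\R^4$, let $E=C\cup O$, where
\[
C=\{x_0>(x_1^2+x_2^2+x_3^2)^{1/2}\},\qquad O=\{x_0,x_1,x_2,x_3<0\}.
\]
\end{example}

Put $\Box=\partial_0^2-\partial_1^2-\partial_2^2-\partial_3^2$, and define
\[
P=x_0^2\,\Box^3\,x_0\partial_0,\qquad
Q=x_2^2\,\partial_0\partial_1^2\partial_2^2\partial_3\,(x_1\partial_2-x_2\partial_1).
\]
Clearly $P\I_O=0$ and $Q\I_C=0$. The Laplace transforms of $\I_C$ and $\I_O$ are $8\pi(\xi_0^2-\xi_1^2-\xi_2^2-\xi_3^2)^{-2}$ and $(\xi_0\xi_1\xi_2\xi_3)^{-1}$. Therefore, those of $\Box^3x_0\partial_0\I_C$ and $\partial_0\partial_1^2\partial_2^2\partial_3(x_1\partial_2-x_2\partial_1)\I_O$ are $8\pi(3\xi_0^2+\xi_1^2+\xi_2^2+\xi_3^2)$ and $\xi_2^2-\xi_1^2$. It follows that
\[
P\I_E=48\pi\delta,\qquad Q\I_E=2\delta .
\]
Thus $P-24\pi Q\in\Ann(\I_E)$. If $\Ann(\I_E)$ had generators with algebraic coefficients, the transcendence of $\pi$ would force $P$ and $Q$ to lie in $\Ann(\I_E)$, which they do not. So no method confined to algebraic numbers can find the annihilator.

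In general, we proceed as follows. We show that $K$ is generated, by explicit formulas, from the kernel of a matrix $\Pi$ with finitely many columns, whose entries are periods. We cannot test the minors of $\Pi$ for vanishing. However, the rank of $\Pi$ equals the length of $M/K$. Numerical evaluation of minors gives lower bounds for this number, and the Riemann--Hilbert correspondence gives upper bounds. We wait until the bounds meet, and then apply Cramer's rule. Searching from both sides is a familiar device; see, e.g., \cite{PTvL}.

Our algorithms contain unbounded searches, and we give no estimate of their running time. Without the oracle, we do not claim to produce a Gr\"obner basis for $\Ann(\I_E)$, or to decide whether a given operator belongs to it.

\section{Preliminaries}\label{prelim}

Let $\K\subset\C$ be the field of algebraic numbers, and let $D$ be the Weyl algebra over $\K$. For a $\K$-vector space $M$ we write $M_{\C}=\C\otimes_{\K}M$. Our reference for $D$-modules is \cite{HTT}. Recall that holonomic modules have finite length.

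A \underline{symplectic basis} is a basis $y_1,\dots,y_n,\eta_1,\dots,\eta_n$ for the $\K$-span of the $x_i$ and $\partial_i$, such that $[y_i,y_j]=[\eta_i,\eta_j]=0$ and $[\eta_i,y_j]=\delta_{ij}$. Given such a basis, we may regard $D$ as the Weyl algebra in the variables $y$. A $D$-module that is finitely generated over $\K[y]$ is then projective over $\K[y]$, and likewise over $\C$; see \cite[Theorem 1.4.10]{HTT}.

Our first lemma is a form of Noether normalization.

\begin{lemma}\label{lem-free}
Every holonomic $D$-module $M$ is free of finite rank over $\K[y]$, for some symplectic basis $(y,\eta)$.
\end{lemma}

\begin{proof}
Give $M$ a good filtration with respect to total degree in $x,\partial$. The support of $\operatorname{gr}M$ is a cone $\Sigma\subset\K^{2n}$ of dimension at most $n$. The lines in $\Sigma$ form a family of dimension at most $n-1$. The Lagrangian subspaces containing a given line have codimension $n$ in the Lagrangian Grassmannian. Hence some Lagrangian subspace meets $\Sigma$ only at $0$.

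Let $y_1,\dots,y_n$ be independent linear forms vanishing on that subspace. They commute in $D$, and we complete them to a symplectic basis. The space $\operatorname{gr}M/(y)\operatorname{gr}M$ is finite-dimensional, so $\operatorname{gr}M$ and $M$ are finitely generated over $\K[y]$. Thus $M$ is projective, hence free by the Quillen--Suslin theorem.
\end{proof}

\begin{lemma}\label{lem-fiber}
Among $D_{\C}$-modules that are finitely generated over $\C[y]$, consider the \underline{fiber} $M(0)=M/(y)M$.
\begin{itemize}
\item If $K\subset M$ is a submodule, then $K(0)$ is a subspace of $M(0)$, whose dimension is the rank of $K$.
\item If $K\subset K'$ and $K(0)=K'(0)$, then $K=K'$.
\item Passage to fibers commutes with sums, finite intersections, images and inverse images of submodules.
\end{itemize}
\end{lemma}

\begin{proof}
All these modules are projective over $\C[y]$. Hence the fiber is an exact functor, and it vanishes only on the zero module.
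\end{proof}

\begin{lemma}\label{lem-test}
Let $w$ be a finite sum of derivatives, of order at most $\kappa$, of locally integrable functions. For integers $R\geq1$ and multiindices $\alpha$, let
\[
\varphi_{R,\alpha}(x)=x^\alpha(R^2-|x|^2)_+^{\kappa+1}\in C^\kappa_c(\R^n).
\]
If $\langle w,\varphi_{R,\alpha}\rangle=0$ for all $R,\alpha$, then $w=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and supported in $\{|x|<R\}$. Pick polynomials $p_\nu$ converging to $\psi\cdot(R^2-|x|^2)^{-\kappa-1}$ in $C^\kappa$ on the closed ball. Then $p_\nu\varphi_{R,0}\to\psi$ in $C^\kappa(\R^n)$, so $\langle w,\psi\rangle=0$.
\end{proof}

We will use three known results.

\smallskip
\noindent\textbf{The functional equation} (Sabbah \cite{Sabbah}, Gyoja \cite{Gyoja}; the polynomial form is recalled in \cite[Section 2]{Oaku13}). For nonzero $f,h\in\K[x]$, there is a formal identity
\begin{equation}\label{SG}
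b(s,\sigma)f^sh^\sigma=P(s,\sigma)f^{s+1}h^{\sigma+1},\qquad
b=\prod_\nu(\alpha_\nu s+\beta_\nu\sigma+\gamma_\nu),
\end{equation}
with $P\in D[s,\sigma]$, integers $\alpha_\nu,\beta_\nu\geq0$, and rational numbers $\gamma_\nu>0$.

\smallskip
\noindent\textbf{The Riemann--Hilbert correspondence} (Kashiwara, Mebkhout; see \cite[Chapter 7]{HTT}). Let $X=\C^n$, and let $\mathcal O$ be its sheaf of holomorphic functions. The functor
\[
\Sol(M)=R\mathcal{H}om_{D_{\C}}(M,\mathcal O)[n]
\]
is an exact anti-equivalence from regular holonomic $D_{\C}$-modules to perverse sheaves on $X$ with algebraic stratifications. Let $j:U\to X$ be the complement of a hypersurface. If $\mathcal L$ is a regular connection on $U$, with local system of solutions $\mathscr S$, then the dual $j_!\mathcal L$ of $j_*\mathcal L^\vee$ is regular holonomic, and
\begin{equation}\label{solj}
\Sol(j_!\mathcal L)=Rj_*\mathscr S[n].
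\end{equation}
For holonomic $M$, we have $\Hom(j_!\mathcal L,M)=\Hom(\mathcal L,M|_U)$.

\smallskip
\noindent\textbf{Hyperfunctions} (Sato; see \cite[Section 11.5]{KS}). Distributions form a subsheaf of the sheaf $\mathcal B$ of hyperfunctions. For open $W\subset X$, we have $\mathcal B(W\cap\R^n)=R\Gamma_{W\cap\R^n}(W,\mathcal O)[n]$. Applying $R\Hom_{D_{\C}}(M,-)$ and taking $H^0$, we obtain
\begin{equation}\label{hyper}
\Hom_{D_{\C}}\big(M,\mathcal B(W\cap\R^n)\big)=\Hom\big(\C_{W\cap\R^n},\Sol(M)|_W\big),
\end{equation}
naturally in $W$ and in the finitely generated module $M$. The space $\Hom(\C_{\R^n},\C_X[n])=H^n_{\R^n}(X,\C)$ is one-dimensional, spanned by the Thom class $\theta$. The inclusion of real-analytic functions in $\mathcal B$ is induced, up to a nonzero constant factor, by $\mathrm{id}\otimes\theta:\mathcal O\otimes\C_{\R^n}\to\mathcal O[n]$.

\section{Background from Computer Algebra}\label{background}

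Our algorithms run on an ordinary Turing machine, which computes exactly in $\K$. An oracle appears only in Section \ref{secV}. A $D$-module is specified by generators and relations. A semialgebraic set is specified by a Boolean combination of sign conditions on nonzero polynomials with real algebraic coefficients.

If an object is described by finitely many elements of $\K$, is known to exist, and can be recognized by an algorithm, then we can find it by trying all candidates in turn. We call this a \underline{search}.

\subsection{Known Algorithms}

\begin{algorithm}\label{alg-gb}
For finitely generated submodules of a free module over a polynomial ring or a Weyl algebra, we decide membership and compute syzygies, kernels and inverse images. We decide whether a given $D$-module is holonomic. These computations use only arithmetic and zero tests in the field generated by the coefficients, and they commute with extension of that field. \textup{(Gr\"obner bases; see \cite{SST}.)}
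\end{algorithm}

\begin{algorithm}\label{alg-loc}
Given $h\in\K[x]$ and a cyclic $D$-module $M$ that is holonomic on $\{h\neq0\}$, we compute the holonomic $D$-module $M[1/h]$. \textup{(See \cite{OTW}.)}
\end{algorithm}

\begin{algorithm}\label{alg-hyperexp}
Given commuting operators $\eta_iw=\partial w/\partial y_i+w\Theta_i$ on row vectors $w\in\K(y)^R$, we compute finitely many finite-dimensional $\K$-subspaces of $\K[y]^R$ with the following property. If $w\neq0$ and $\eta_iw\in\K(y)w$ for all $i$, then $w$ is a $\K(y)$-multiple of a vector in one of these subspaces. \textup{(This is the computation of hyperexponential solutions; see \cite{LST,LSWZ}.)}
\end{algorithm}

\begin{algorithm}\label{alg-qe}
We decide first-order statements about $\R$ or $\C$ with algebraic parameters. Given a bounded closed semialgebraic set, we compute a triangulation compatible with finitely many given semialgebraic subsets. \textup{(See \cite{BPR}.)}
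\end{algorithm}

\begin{algorithm}\label{alg-whitney}
Given a hypersurface in $\C^n$ defined over $\K$, we compute a Whitney stratification of it by smooth, connected, locally closed subvarieties defined over $\K$. \textup{(See \cite{MR}.)}
\end{algorithm}

\subsection{Periods}

We can add and multiply periods, using Cartesian products for the latter. To approximate $\vol(\Omega)$, we count the cubes of a fine grid that lie in $\Omega$, and those that meet $\Omega$. The resulting bounds converge, because the boundary of $\Omega$ is a compact null set. In particular, if a period is nonzero, then a finite computation will prove it.

An oracle for the equality problem lets us test any period for vanishing. Indeed, we treat real and imaginary parts separately, and absorb each $|c_\nu|$ into $\Omega_\nu$ by taking a product with an interval. We equalize dimensions by taking products with unit cubes. We then translate the sets so that they are disjoint, and compare the union of those with $c_\nu>0$ to the union of those with $c_\nu<0$.

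\begin{algorithm}\label{alg-integral}
Let $G$ be a bounded semialgebraic set, let $f$ be a polynomial positive on $G$, and let $p\in\K[x]$. Let $\lambda$ be rational and $a\geq0$ an integer, with $\lambda>0$ or $\lambda=a=0$. We express $\int_Gpf^\lambda(\log f)^a\,dx$ as a period.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
The integral of a bounded real semialgebraic function over a bounded semialgebraic set is a difference of two volumes. This settles the case $a=0$. If $a\geq1$, pick an integer $q\geq a/\lambda$. Our integral equals
\[
q^a\int_G\int_1^{f^{1/q}}\!\!\cdots\int_1^{f^{1/q}}\frac{p\,f^\lambda}{t_1\cdots t_a}\,dt_1\cdots dt_a\,dx .
\]
The domain is bounded, and on it $f^\lambda/(t_1\cdots t_a)\leq\max(f^\lambda,f^{\lambda-a/q})$ is bounded. We split the integral according to the sign of $f-1$, and into real and imaginary parts.
\end{proof}

\section{Annihilators of Distributions I}\label{secI}

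Here and in Sections \ref{secIII} and \ref{secIV}, our data are a semialgebraic set $E\subset\R^n$, a nonzero polynomial $f$ positive on $E$, a rational number $\lambda$, and an integer $k\geq0$. We assume that $\lambda>0$ or $\lambda=k=0$. Then the functions
\[
u_a=\I_Ef^\lambda(\log f)^a\qquad(a=0,\dots,k)
\]
are locally bounded. We define
\[
N=\sum_aD_{\C}u_a,\qquad
\Rel=\Big\{(P_0,\dots,P_k)\in D_{\C}^{k+1}:\sum_aP_au_a=0\Big\}.
\]
When $k=0$, we have $\Rel=\Ann(\I_Ef^\lambda)$. The logarithms will be needed for Theorem \ref{thm2}.

Let $h$ be the square of the product of $f$ and all the polynomials used to specify $E$. Put $U=\{x\in\C^n:h(x)\neq0\}$ and $U_{\R}=U\cap\R^n$. Thus $f$ divides $h$, we have $h\geq0$ on $\R^n$, and $\I_E$ is locally constant on $U_{\R}$.

Let $\mathcal L$ be the free $\K[x,1/h]$-module with basis $e_0,\dots,e_k$, and with the connection
\[
\partial_ie_a=\frac{\partial_if}{f}\,(\lambda e_a+a\,e_{a-1}).
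\]
These are the formulas obeyed by $f^\lambda(\log f)^a$. The connection is regular, being pulled back by $f$ from a connection on $\C\setminus\{0\}$ with logarithmic poles at $0$ and $\infty$. We adjoin a variable $\sigma$, and define
\[
\mathcal N=\sum_aD[\sigma]\,e_ah^\sigma\subset\mathcal L[\sigma]h^\sigma,\qquad
\overline{\mathcal N}=\mathcal N/\sigma\mathcal N .
\]
Let $\bar e_a\in\overline{\mathcal N}$ be the class of $e_ah^\sigma$.

The first two parts of the next lemma follow \cite[Propositions 1 and 2]{Oaku13}. The third is modeled on the description of $j_!$ in \cite{BB}.

\begin{lemma}\label{lem-N}
\begin{itemize}
\item[(a)] $\overline{\mathcal N}$ is holonomic.
\item[(b)] There is a $D_{\C}$-linear surjection $\overline{\mathcal N}_{\C}\to N$ sending $\bar e_a$ to $u_a$.
\item[(c)] $\overline{\mathcal N}[1/h]=\mathcal L$, and $\overline{\mathcal N}_{\C}$ has no nonzero quotient supported in $\{h=0\}$.
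\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal F_t$ be spanned by the $Pe_ah^\sigma$, where $P$ has total degree at most $t$ in $x,\partial,\sigma$. Its elements have the form $\sum_ap_a(x,\sigma)h^{-t}e_ah^\sigma$, with $\deg p_a\leq(1+\deg h)t$. So for large $t$, $\dim\mathcal F_t$ is a polynomial in $t$ of degree at most $n+1$. Multiplication by $\sigma$ is injective. Hence the image of $\mathcal F_t$ in $\overline{\mathcal N}$ has dimension at most $\dim\mathcal F_t-\dim\mathcal F_{t-1}=O(t^n)$.

(b) If $\operatorname{Re}\sigma>t+1$, then $u_ah^\sigma\in C^t(\R^n)$, and its derivatives of order at most $t$ are given by the formal rules. This is clear on $U_{\R}$, and near $\{h=0\}$ the formal derivatives are $O(h^{\operatorname{Re}\sigma-t})$. Therefore, any relation
\begin{equation}\label{formal}
\sum_aP_a(\sigma)\,e_ah^\sigma=0\qquad(P_a\in D[\sigma])
\end{equation}
gives $\sum_aP_a(\sigma)(u_ah^\sigma)=0$ for large $\operatorname{Re}\sigma$, and then for $\operatorname{Re}\sigma>0$ by analytic continuation. Letting $\sigma\to0^+$, we obtain $\sum_aP_a(0)u_a=0$. The vectors $(P_a(0))_a$ arising from \eqref{formal} are exactly the relations among the $\bar e_a$.

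(c) The first assertion holds because $\mathcal N[1/h]=\mathcal L[\sigma]h^\sigma$. For integers $t\geq0$, put $\mathcal N_t=\sum_aD[\sigma]h^te_ah^\sigma$. Write the right-hand side of \eqref{SG} as $(Pf)f^sh^{\sigma+1}$, differentiate $a$ times in $s$, and set $s=\lambda$. We find that
\[
b(\lambda,\sigma)\,e_ah^\sigma\in\mathcal N_1+\sum_{a'<a}\K[\sigma]\,e_{a'}h^\sigma .
\]
Hence $b(\lambda,\sigma)^{k+1}\mathcal N_0\subset\mathcal N_1$. Replacing $\sigma$ by $\sigma+t$ gives $b(\lambda,\sigma+t)^{k+1}\mathcal N_t\subset\mathcal N_{t+1}$. Since $\lambda\geq0$, we have $b(\lambda,t)>0$ for all $t\geq0$. Consequently $\mathcal N=\mathcal N_t+\sigma\mathcal N$, so that the elements $h^t\bar e_a$ generate $\overline{\mathcal N}$, for every $t$. In a quotient supported in $\{h=0\}$, these elements vanish for large $t$.
\end{proof}

\begin{algorithm}[Find a Holonomic System]\label{alg-system}
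Given $E,f,\lambda,k$, we compute generators for a submodule $\mathcal R\subset D^{k+1}$ such that $\mathcal R\subset\Rel$ and $M=D^{k+1}/\mathcal R$ is nonzero and holonomic.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
An identity \eqref{formal} can be checked by direct calculation. We enumerate these identities, and let $\mathcal R$ be generated by the vectors $(P_a(0))_a$ found so far. We stop as soon as $D^{k+1}/\mathcal R$ is holonomic. Since $D$ is Noetherian, this quotient would eventually become $\overline{\mathcal N}$, so we do stop. The remaining assertions follow from parts (b) and (c) of Lemma \ref{lem-N}.
\end{proof}

\section{Annihilators of Distributions II}\label{secII}

In this section there are no distributions. We are handed a nonzero holonomic $D$-module $M$, and we describe the submodules of $M_{\C}$ by formulas that are linear in finitely many parameters. The module $\mathcal Q$ below comes from the standard Tannakian construction of \cite[Section 2]{DM}.

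\begin{algorithm}[Parametrize Submodules]\label{alg-sub}
Given $M$, we compute integers $L,J$, elements $m_{ij}\in M$ $(i=1,\dots,L;\ j=1,\dots,J)$, and $D$-modules $S_1,\dots,S_L$, with the following properties. For any submodule $K\subset M_{\C}$, define
\[
V(K)=\Big\{c\in\C^L:\sum_ic_im_{ij}\in K\text{ for }j=1,\dots,J\Big\}.
\]
\begin{itemize}
\item[(a)] $\dim V(K)=\len K$. In particular, $L=\len M_{\C}$.
\item[(b)] $K$ is generated by the elements $\sum_ic_im_{ij}$, for $c\in V(K)$ and $j=1,\dots,J$.
\item[(c)] Suppose the unit vectors indexed by a set $\mathcal I\subset\{1,\dots,L\}$ map to a basis of $\C^L/V(K)$. Then the composition factors of $M_{\C}/K$ are the $(S_i)_{\C}$, $i\in\mathcal I$.
\end{itemize}
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
By Lemma \ref{lem-free}, for some symplectic basis, $M$ is isomorphic to the module of row vectors $\K[y]^r$, with
\[
\eta_ia=\partial a/\partial y_i+a\,\Omega_i
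\]
for polynomial matrices $\Omega_i$. We find the basis, the $\Omega_i$, and a pair of mutually inverse isomorphisms by a search, using Algorithm \ref{alg-gb} to check each candidate. From now on $M=\K[y]^r$. We regard $M^t$ as the module of $t\times r$ polynomial matrices.

Consider the submodules of $M_{\C}^r$ whose fibers contain the identity matrix $I$. By Lemma \ref{lem-fiber}, they are closed under intersection, and there is a smallest one. Being unique, it is stable under all automorphisms of $\C$ over $\K$. So it equals $\mathcal Q_{\C}$ for a submodule $\mathcal Q\subset M^r$. Let $\mathcal A=\mathcal Q(0)$, a space of $r\times r$ matrices over $\K$.

\begin{claim}\label{claim-lattice}
$\mathcal A$ is an algebra with unit $I$. For each $t\geq1$, the map $K\mapsto K(0)$ is an inclusion-preserving bijection from the submodules of $M_{\C}^t$ to the right $\mathcal A_{\C}$-submodules $H$ of $\C^{t\times r}$. Its inverse sends $H$ to the linear span $H\mathcal Q$. Moreover, $w\in K(0)$ if and only if $w\mathcal Q\subset K$.
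\end{claim}

Indeed, for a constant $t\times r$ matrix $w$, the map $T\mapsto wT$ from $M_{\C}^r$ to $M_{\C}^t$ is $D_{\C}$-linear. If $w\in K(0)$, then the inverse image of $K$ has $I$ in its fiber, and therefore contains $\mathcal Q$. Conversely, if $w\mathcal Q\subset K$, then $w=wI\in K(0)$.

Thus $K(0)\mathcal Q\subset K$. Taking fibers gives $K(0)\mathcal A\subset K(0)$, with equality because $I\in\mathcal A$. Lemma \ref{lem-fiber} now yields $K(0)\mathcal Q=K$. The case $K=\mathcal Q_{\C}$ shows that $\mathcal A$ is an algebra. Finally, if $H\mathcal A\subset H$, then $H\mathcal Q$ is a submodule with fiber $H$. This proves Claim \ref{claim-lattice}.

Next, we compute $\mathcal Q$. For $1\leq\rho\leq r^2$, the $\eta_i$ act by the Leibniz rule on the exterior power $\Lambda^\rho(M^r)$, formed over $\K[y]$. Let $d$ bound the degrees of the entries of the $\Omega_i$. We call $w\in\Lambda^\rho(M^r)$ \underline{admissible} if
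\begin{itemize}
\item $w$ satisfies the Pl\"ucker equations, $w(0)\neq0$, and $I\wedge w(0)=0$; and
\item $\eta_iw=\gamma_iw$ for polynomials $\gamma_i$ of degree at most $d$.
\end{itemize}
If $w$ is admissible, then $K_w=\{T\in M^r:T\wedge w=0\}$ is a submodule of rank $\rho$. It is a direct summand over $\K[y]$, so $w$ is a polynomial multiple of a generator of $\Lambda^\rho K_w$. Hence $w(0)$ is a Pl\"ucker vector for $K_w(0)$, and $I\in K_w(0)$. Consequently $\mathcal Q\subset K_w$.

Conversely, suppose $\rho$ is the rank of $\mathcal Q$. Then $\Lambda^\rho\mathcal Q$ is a free direct summand of rank one, stable under the $\eta_i$. Its generator $w$ is admissible; the bound on $\deg\gamma_i$ follows by comparing degrees in $\eta_iw=\gamma_iw$. The entries of $w$ have no common factor. Therefore $\deg w\leq B_\rho$, where $B_\rho$ is the largest degree occurring in the spaces produced by Algorithm \ref{alg-hyperexp} for $\Lambda^\rho(M^r)$.

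For $\rho=1,2,\dots$, we use Algorithm \ref{alg-qe} to decide whether there is an admissible $w$ of degree at most $B_\rho$. The first success occurs when $\rho$ is the rank of $\mathcal Q$. We then find such a $w$ by a search, and $K_w=\mathcal Q$ by Lemma \ref{lem-fiber}. Algorithm \ref{alg-gb} produces generators $T_1,\dots,T_J$ for $\mathcal Q$ over $\K[y]$. The $T_j(0)$ span $\mathcal A$.

We compute the radical $\mathfrak r$ of $\mathcal A$ as the kernel of the trace form. The quotient $\mathcal A/\mathfrak r$ is a product of matrix algebras over $\K$. By lifting idempotents, there exist orthogonal idempotents $\epsilon_1,\dots,\epsilon_p\in\mathcal A$, one for each factor, such that $\epsilon_s$ has rank one in the $s$-th factor and vanishes in the others. We find them by a search. To recognize them, put $\epsilon=\sum_s\epsilon_s$, and check that each $\epsilon_s\neq0$, that $\mathcal A\epsilon\mathcal A=\mathcal A$, and that $\epsilon(\mathcal A/\mathfrak r)\epsilon$ has dimension $p$.

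For a finite-dimensional right $\mathcal A_{\C}$-module $H$, the number $\dim H\epsilon_s$ is the multiplicity in $H$ of the $s$-th simple module. Hence $\dim H\epsilon=\len H$.

Pick a basis $v_1,\dots,v_L$ for $\K^r\epsilon$, with each $v_i$ in some $\K^r\epsilon_{s(i)}$. We define
\[
m_{ij}=v_iT_j,\qquad S_i=\epsilon_{s(i)}\mathcal Q\,/\,\epsilon_{s(i)}\mathfrak r\,\mathcal Q .
\]
By Claim \ref{claim-lattice}, the map $c\mapsto\sum_ic_iv_i$ identifies $V(K)$ with $K(0)\cap\C^r\epsilon=K(0)\epsilon$. The dimension of that space is $\len K(0)=\len K$. This proves (a).

The elements in (b) generate a submodule $K'\subset K$ with $V(K')\supset V(K)$. By (a), $K'=K$.

For (c), let $H'\subset H\subset\C^r$ be right $\mathcal A_{\C}$-modules such that $H/H'$ is the $s$-th simple module. Pick $w\in H\epsilon_s\setminus H'$. Then $T\mapsto wT$ maps $\epsilon_s\mathcal Q_{\C}$ onto the simple module $H\mathcal Q/H'\mathcal Q$. Now $\epsilon_s\mathfrak r_{\C}$ is the only maximal submodule of $\epsilon_s\mathcal A_{\C}$. By Claim \ref{claim-lattice} with $t=r$, it follows that $H\mathcal Q/H'\mathcal Q\cong(\epsilon_s\mathcal Q/\epsilon_s\mathfrak r\mathcal Q)_{\C}$.

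So a composition series for $M_{\C}/K$ contains this module once for each occurrence of the $s$-th simple module in $\C^r/K(0)$. The number of occurrences is $\dim(\C^r\epsilon_s/K(0)\epsilon_s)$. Since $\C^L/V(K)$ is the direct sum of these quotients, that is the number of $i\in\mathcal I$ with $s(i)=s$. This proves (c), and Algorithm \ref{alg-sub} is established.
\end{proof}

\section{Annihilators of Distributions III}\label{secIII}

We return to the data of Section \ref{secI}, and bound the length of $N$ from above by topological means.

\begin{algorithm}[Upper Bounds]\label{alg-upper}
Given $E,f,\lambda,k$, we produce, one after another, integers $\ell_1,\ell_2,\dots$, such that $\ell_\nu\geq\len N$ for all $\nu$, with equality for all large $\nu$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
Let $j:U\to X=\C^n$ be the inclusion, and put $\widetilde M=j_!\mathcal L_{\C}$. By adjunction and Lemma \ref{lem-N}, there is a map $\widetilde M\to\overline{\mathcal N}_{\C}$ which is an isomorphism over $U$. Its cokernel is supported in $\{h=0\}$, hence is zero by Lemma \ref{lem-N}(c). Composing with the map of Lemma \ref{lem-N}(b), we obtain
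\[
\tilde\phi:\widetilde M\to\mathcal B(\R^n),\qquad\text{with image }N .
\]
In particular, $N$ is regular holonomic.

We can compute $\tilde L=\len\widetilde M$. By duality it is the length of $j_*\mathcal L_{\C}^\vee$, which is an iterated extension of $k+1$ copies of $\C[x,1/h]f^{-\lambda}$. The latter is the complexification of the localization at $h$ of $D/\sum_iD(f\partial_i+\lambda\,\partial_if)$. So Algorithms \ref{alg-loc} and \ref{alg-sub} give its length.

Let $\mathscr S$ be the local system of solutions of $\mathcal L$ on $U$. By \eqref{solj} and \eqref{hyper}, $\tilde\phi$ corresponds to a morphism
\[
c:\C_{\R^n}\to F,\qquad\text{where }F=\Sol(\widetilde M)=Rj_*\mathscr S[n].
\]

Using Algorithm \ref{alg-whitney}, we fix a Whitney stratification $\mathcal S$ of $X$ with open stratum $U$. Then $F$ is constructible with respect to $\mathcal S$. So are all its perverse subquotients. Indeed, $F$ has a composition series among $\mathcal S$-constructible perverse sheaves, whose factors are intersection complexes of irreducible local systems on strata. These factors remain simple among all perverse sheaves \cite[Section 4.3]{BBD}. Every subquotient of $F$ is therefore an iterated extension of some of them.

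For an integer $t\geq0$, a \underline{$t$-certificate} consists of $\mathcal S$-constructible perverse sheaves $F_0,\dots,F_t=F$, and morphisms
\[
\C_{\R^n}\to F_0\to F_1\to\cdots\to F_t=F,
\]
such that the composition is $c$, and the cone of each $F_{i-1}\to F_i$ is a nonzero perverse sheaf.

\begin{claim}\label{claim-cert}
A $t$-certificate exists if and only if $\len N\leq\tilde L-t$.
\end{claim}

To see this, recall that a morphism of perverse sheaves is a monomorphism if and only if its cone is perverse; the cone is then the cokernel. Given a certificate, we thus have $F_0=\Sol(M_0)$ for a quotient $M_0$ of $\widetilde M$ of length at most $\tilde L-t$. Since $c$ factors through $F_0$, the naturality of \eqref{hyper} shows that $\tilde\phi$ factors through $M_0$. Hence $N$ is a quotient of $M_0$.

Conversely, suppose $\len N\leq\tilde L-t$. Then $\ker\tilde\phi$ contains a strictly increasing chain of submodules $0=K_0\subset\cdots\subset K_t$. The sheaves $F_i=\Sol(\widetilde M/K_{t-i})$ form a certificate, again by \eqref{hyper}. This proves Claim \ref{claim-cert}.

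To use the claim, we need a topological description of $c$. By adjunction, restriction to $U$ gives an isomorphism
\[
\Hom(\C_{\R^n},Rj_*\mathscr S[n])\to\Hom(\C_{U_{\R}},\mathscr S[n]).
\]
So $c$ is determined by the restriction of $\tilde\phi$ to $U_{\R}$. That restriction is the real-analytic solution $e_a\mapsto u_a$ of $\mathcal L$, i.e., a section $\psi$ of $\mathscr S$ over $U_{\R}$. From the last fact recalled in Section \ref{prelim}, we learn that, up to a nonzero constant factor,
\begin{equation}\label{cformula}
c|_U\text{ is the composition }\quad
\C_{U_{\R}}\xrightarrow{\ \psi\ }\mathscr S\otimes\C_{U_{\R}}\xrightarrow{\ \mathrm{id}\otimes\theta\ }\mathscr S[n].
\end{equation}
Such a factor has no effect on the existence of certificates.

It remains to express all this in finite terms. We view $X$ as a sphere minus a point. By Algorithm \ref{alg-qe}, we triangulate the sphere compatibly with that point, the strata of $\mathcal S$, the sets $\R^n$ and $E$, and the signs of $\operatorname{Re}f$ and $\operatorname{Im}f$. Let $\mathcal T$ be the finite poset of open simplices in $X$.

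A sheaf that is constant of finite rank on each simplex is the same as a representation of $\mathcal T$. The bounded derived category of such representations is equivalent to the category of bounded complexes of sheaves whose cohomology sheaves are of that kind. (Apply \cite[Section 8.1]{KS} on the sphere, to extensions by zero.) The indecomposable injective representations are
\[
I_\tau=\C_{\bar\tau\cap X}=Ri_{\tau*}\C_\tau\qquad(\tau\in\mathcal T),
\]
where $i_\tau$ is the inclusion of $\tau$. Every object is therefore represented by a bounded complex of finite sums of the $I_\tau$, and morphisms are chain maps modulo homotopy. All of these, and all cones, are given by finitely many matrices.

Let $G$ be such a complex, and let $i$ be the inclusion of a stratum of complex dimension $e$. We obtain $i^{-1}G$ by restriction. By base change, we obtain $i^!G$ by keeping only the summands $I_\tau$ with $\tau$ in the stratum, and then restricting. The complex $G$ is $\mathcal S$-constructible and perverse if and only if, for every stratum,
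\begin{itemize}
\item the cohomology sheaves of $i^{-1}G$ are locally constant, and vanish in degrees $>-e$; and
\item the cohomology sheaves of $i^!G$ vanish in degrees $<-e$.
\end{itemize}
These are rank conditions on matrices formed from those of $G$. So is the condition $G\not\cong0$.

We check that $F$ and $c$ can be represented by computable matrices over $\K$. Each local branch of $\log f$ gives a basis $\psi_0,\dots,\psi_k$ for $\mathscr S$, namely
\[
\psi_\nu(e_a)=(2\pi i)^\nu\,\partial_s^a\big[(s-\lambda)^\nu f^s\big]_{s=\lambda}.
\]
Adding $2\pi i$ to $\log f$ replaces $\psi_\nu$ by $e^{2\pi i\lambda}\sum_{\mu=0}^{k-\nu}\psi_{\nu+\mu}/\mu!$. This substitution has algebraic coefficients, since $\lambda$ is rational. On each simplex in $U$ we take the branch with $-\pi<\arg f\leq\pi$. The signs of $\operatorname{Re}f$ and $\operatorname{Im}f$ then determine the transition matrices of $\mathscr S$. The section $\psi$ equals $\psi_0$ on $E\cap U_{\R}$, and $0$ on the rest of $U_{\R}$.

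By linear algebra over $\Q$, we compute a bounded injective resolution $I^\bullet$ of $\C_X$, and a chain map $\C_{\R^n}\to I^\bullet[n]$ that is not null-homotopic. This map represents a nonzero multiple of $\theta$. The complex $\mathscr S\otimes I^\bullet|_U$ is a resolution of $\mathscr S$ by sums of the $I_\tau|_U$ with $\tau\subset U$, and $Rj_*(I_\tau|_U)=I_\tau$ for such $\tau$. Hence $F$ is represented by $j_*(\mathscr S\otimes I^\bullet|_U)[n]$, and \eqref{cformula} gives a chain map representing a nonzero multiple of $c$.

Now fix $\nu$ and $t$. Consider the assertion that there is a $t$-certificate in which $F_0,\dots,F_{t-1}$ are complexes with at most $\nu$ summands, in degrees between $-\nu$ and $\nu$. By the preceding discussion, this is a first-order statement about $\C$, with parameters in $\K$. We decide it by Algorithm \ref{alg-qe}. Let $t_\nu$ be the largest $t\leq\tilde L$ for which it holds; note that it holds for $t=0$. We output $\ell_\nu=\tilde L-t_\nu$.

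By Claim \ref{claim-cert}, $\ell_\nu\geq\len N$. Also by Claim \ref{claim-cert}, there is a certificate with $t=\tilde L-\len N$. It is $\mathcal S$-constructible, so it is represented by complexes of the above kind once $\nu$ is large. For those $\nu$ we have $\ell_\nu=\len N$, as required.
\end{proof}

\section{Annihilators of Distributions IV}\label{secIV}

We keep the data of Section \ref{secI}, and combine the last three algorithms.

\begin{algorithm}[Main Algorithm for Annihilators]\label{alg-main}
Given $E,f,\lambda,k$, we compute finitely many generators for $\Rel$, all of whose coefficients are periods. We also compute the composition factors of $N$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
Algorithm \ref{alg-system} gives $\mathcal R$ and $M=D^{k+1}/\mathcal R$. Let $\phi:M_{\C}\to N$ be the surjection $(P_a)_a\mapsto\sum_aP_au_a$, and let $K=\ker\phi$. Thus $K=\Rel/\mathcal R_{\C}$.

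We apply Algorithm \ref{alg-sub} to $M$, and lift each $m_{ij}$ to a vector $\tilde m_{ij}\in D^{k+1}$. Let $\kappa$ bound the orders of the entries of these vectors, and let $\varphi_{R,\alpha}$ be as in Lemma \ref{lem-test}. We define a matrix $\Pi$, with columns indexed by $i=1,\dots,L$ and with infinitely many rows indexed by $(j,R,\alpha)$, by setting
\[
\Pi_{(j,R,\alpha),\,i}=\langle\phi(m_{ij}),\varphi_{R,\alpha}\rangle .
\]
Moving the derivatives onto $\varphi_{R,\alpha}$, we write each entry in the form
\[
\sum_{a=0}^k\int_{E\cap\{|x|<R\}}p_a\,f^\lambda(\log f)^a\,dx ,
\]
with known polynomials $p_a\in\K[x]$. By Algorithm \ref{alg-integral}, we can express any entry of $\Pi$, hence any minor, as a period.

Lemma \ref{lem-test} shows that $\Pi c=0$ if and only if $\phi(\sum_ic_im_{ij})=0$ for every $j$. That is, $\ker\Pi=V(K)$. Property (a) of Algorithm \ref{alg-sub} now gives
\begin{equation}\label{rank}
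\operatorname{rank}\Pi=L-\len K=\len N .
\end{equation}

At stage $\nu=1,2,\dots$, we compute the bound $\ell_\nu$ of Algorithm \ref{alg-upper}. We then evaluate, with error less than $2^{-\nu}$, all the minors of size $\ell_\nu$ formed from the first $\nu$ rows of $\Pi$. We stop if one of them is thereby proven to be nonzero. (The minor of size zero is $1$.)

This process stops. Indeed, for large $\nu$ we have $\ell_\nu=\operatorname{rank}\Pi$ by \eqref{rank}, and any fixed nonzero minor of that size is eventually detected. When it stops, we have $\ell_\nu\leq\operatorname{rank}\Pi=\len N\leq\ell_\nu$. So we hold a nonzero minor $\Delta$ whose size is exactly the rank of $\Pi$.

The rows used in $\Delta$ therefore span the row space of $\Pi$. Let $\mathcal I$ be the set of columns used in $\Delta$. For each $i\notin\mathcal I$, Cramer's rule gives a vector $c^{(i)}\in\ker\Pi$, whose $i$-th entry is $\Delta$, whose entries indexed by $\mathcal I$ are minors of $\Pi$ up to sign, and whose other entries are zero. These vectors form a basis for $V(K)$.

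By property (b) of Algorithm \ref{alg-sub}, $\Rel$ is generated by the generators of $\mathcal R$, together with the vectors
\[
\sum_{i'=1}^Lc^{(i)}_{i'}\,\tilde m_{i'j}\qquad(i\notin\mathcal I,\ j=1,\dots,J).
\]
Their coefficients are periods. The unit vectors indexed by $\mathcal I$ map to a basis of $\C^L/V(K)$. So by property (c), the composition factors of $N$ are the $(S_i)_{\C}$, $i\in\mathcal I$.

At no point have we tested a period for vanishing.
\end{proof}

Taking $k=0$ in Algorithm \ref{alg-main}, we obtain Theorem \ref{thm1}.

\section{Annihilators of Distributions V}\label{secV}

Finally, we pass to distributions defined by analytic continuation.

Let $f_1,\dots,f_m$ be nonzero real polynomials. For $s\in\C^m$, write $u(s)=(f_1)_+^{s_1}\cdots(f_m)_+^{s_m}$, and put $\mathbf 1=(1,\dots,1)$. Every formal identity
\begin{equation}\label{multi}
b(s)f_1^{s_1}\cdots f_m^{s_m}=P(s)f_1^{s_1+1}\cdots f_m^{s_m+1}\qquad(b\in\Q[s],\ P\in D[s])
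\end{equation}
gives $b(s)u(s)=P(s)u(s+\mathbf 1)$; see \cite[Lemma 1]{Oaku13}. The algorithm of \cite{Oaku13} applies to those $\lambda$ for which such an identity has $b(\lambda+t\mathbf 1)\neq0$ for all integers $t\geq0$. These include all $\lambda$ with nonnegative components.

\begin{algorithm}\label{alg-product}
Given $f_1,\dots,f_m$, and given $\lambda\in\Q^m$ in the above range, we compute generators for $\Ann(u(\lambda))$, with periods as coefficients.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
Pick an integer $t_0\geq0$ such that all components of $\lambda'=\lambda+t_0\mathbf 1$ are positive. By a search, we find an identity \eqref{multi} with $b(\lambda+t\mathbf 1)\neq0$ for $0\leq t<t_0$. Iterating it gives $B\in D$ with $u(\lambda)=Bu(\lambda')$. Also, $u(\lambda')=Au(\lambda)$, where $A=(f_1\cdots f_m)^{t_0}$.

Any $Q\in\Ann(u(\lambda))$ may be written as $(QB)A+Q(1-BA)$, and $QB$ annihilates $u(\lambda')$. Therefore
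\[
\Ann(u(\lambda))=\Ann(u(\lambda'))\,A+D_{\C}(1-BA).
\]
If $q$ is a common denominator for the $\lambda_i'$, then $u(\lambda')=\I_Ef^{1/q}$, with $E=\{f_1,\dots,f_m>0\}$ and $f=\prod_if_i^{q\lambda_i'}$. So Theorem \ref{thm1} gives generators for $\Ann(u(\lambda'))$.
\end{proof}

Now let $E$ and $f$ be as in Theorem \ref{thm1}, and write $\zeta(s)=\I_Ef^s$.

\begin{algorithm}\label{alg-laurent}
Given $E,f$, a rational number $\lambda_0$, an integer $\mu$, and an oracle for the equality problem, we compute generators, with periods as coefficients, for the annihilator of the coefficient $w$ of $(s-\lambda_0)^\mu$ in $\zeta(s)$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
With $h$ as in Section \ref{secI}, we find an identity \eqref{SG} by a search. For $\operatorname{Re}s>0$, the argument of Lemma \ref{lem-N}(b) lets us multiply it by $\I_E$ and let $\sigma\to0^+$. Thus
\[
b(s,0)\,\zeta(s)=P(s,0)\,h\,\zeta(s+1),
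\]
and $b(s,0)$ is a nonzero polynomial. This identity continues $\zeta$ to the whole plane. Iterating it, we compute an integer $t\geq0$ with $\lambda=\lambda_0+t>0$, a nonzero $\beta\in\Q[s]$, and $Q\in D[s]$, such that $\beta(s)\zeta(s)=Q(s)\zeta(s+t)$.

For small $z$, we have $\zeta(\lambda+z)=\sum_{a\geq0}u_az^a/a!$, with $u_a=\I_Ef^\lambda(\log f)^a$. Expanding $\beta(s)^{-1}Q(s)$ about $\lambda_0$, we obtain $k$ and $P_0,\dots,P_k\in D$ such that $w=\sum_aP_au_a$. Hence
\[
\Ann(w)=\{P\in D_{\C}:(PP_0,\dots,PP_k)\in\Rel\}.
\]
Algorithm \ref{alg-main} gives generators for $\Rel$, involving finitely many periods. With the oracle, we can perform zero tests in the field that these periods generate over $\K$. So Algorithm \ref{alg-gb} computes generators for $\Ann(w)$. After we clear denominators, their coefficients are periods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion is Algorithm \ref{alg-laurent}.

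For the converse, let $\Omega_1,\Omega_2\subset\R^d$ be bounded semialgebraic sets. We replace each by the union of a distant translate and the reflection of that translate through the origin. This doubles both volumes, and makes $\int_{\Omega_i}y\,dy=0$. In $\R\times\R^d$, with first coordinate $t$, we take $f=t^2$ and
\[
E=\{(t,ty):t>0,\ y\in\Omega_1\}\cup\{(t,ty):t<0,\ y\in\Omega_2\}.
\]
For a test function $\varphi$, we have $\langle\zeta(s),\varphi\rangle=\int_0^\infty t^{2s+d}\Phi(t)\,dt$, where
\[
\Phi(t)=\int_{\Omega_1}\varphi(t,ty)\,dy+\int_{\Omega_2}\varphi(-t,-ty)\,dy .
\]
The residue of this integral at $s=-(d+2)/2$ is $\frac12\Phi'(0)$. Since the first moments vanish, $\Phi'(0)=v\,\partial_t\varphi(0)$, with $v=\vol(\Omega_1)-\vol(\Omega_2)$. Thus the residue of $\zeta$ is $w=-\frac12v\,\partial_t\delta$.

Suppose we are given generators $G_1,\dots,G_p$ for $\Ann(w)$, with periods as coefficients. Each $G_i\partial_t\delta$ is a finite combination of derivatives of $\delta$, whose coefficients are known periods. If $v\neq0$, all these coefficients vanish. If $v=0$, then $\Ann(w)=D_{\C}$, so at least one of them is nonzero.

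We approximate $v$ and these coefficients with increasing precision, until one of the numbers is proven to be nonzero. This must happen, and it tells us whether $v=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BB} A. Beilinson and J. Bernstein. A proof of Jantzen conjectures. \emph{Adv. Soviet Math.} 16, Part 1 (1993), 1--50.

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne. Faisceaux pervers. \emph{Ast\'erisque} 100 (1982).

\bibitem{DM} P. Deligne and J. S. Milne. Tannakian categories. In \emph{Lecture Notes in Math.} 900, Springer, 1982, 101--228.

\bibitem{Gyoja} A. Gyoja. Bernstein--Sato's polynomial for several analytic functions. \emph{J. Math. Kyoto Univ.} 33 (1993), 399--411.

\bibitem{HTT} R. Hotta, K. Takeuchi, and T. Tanisaki. \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}. Birkh\"auser, 2008.

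\bibitem{KS} M. Kashiwara and P. Schapira. \emph{Sheaves on Manifolds}. Springer, 1990.

\bibitem{KZ} M. Kontsevich and D. Zagier. Periods. In \emph{Mathematics Unlimited---2001 and Beyond}, Springer, 2001, 771--808.

\bibitem{LST} Z. Li, F. Schwarz, and S. P. Tsarev. Factoring systems of linear PDEs with finite-dimensional solution spaces. \emph{J. Symbolic Comput.} 36 (2003), 443--471.

\bibitem{LSWZ} Z. Li, M. F. Singer, M. Wu, and D. Zheng. A recursive method for determining the one-dimensional submodules of Laurent--Ore modules. In \emph{Proceedings of ISSAC 2006}, ACM, 2006.

\bibitem{MR} T. Mostowski and E. Rannou. Complexity of the computation of the canonical Whitney stratification of an algebraic set in $\C^n$. In \emph{Lecture Notes in Comput. Sci.} 539, Springer, 1991, 281--291.

\bibitem{Oaku13} T. Oaku. Algorithms for integrals of holonomic functions over domains defined by polynomial inequalities. \emph{J. Symbolic Comput.} 50 (2013), 1--27. Numbering as in arXiv:1108.4853.

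\bibitem{Oaku14} T. Oaku. Annihilators of distributions associated with algebraic local cohomology of a hypersurface. \emph{Complex Var. Elliptic Equ.} 59 (2014), 1533--1546.

\bibitem{Oaku16} T. Oaku. Annihilators of Laurent coefficients of the complex power for normal crossing singularity. \emph{RIMS K\^oky\^uroku Bessatsu} B57 (2016), 79--84.

\bibitem{OakuOp} T. Oaku. Operational calculus for holonomic distributions in the framework of $D$-module theory. arXiv:1604.00490.

\bibitem{OTW} T. Oaku, N. Takayama, and U. Walther. A localization algorithm for $D$-modules. \emph{J. Symbolic Comput.} 29 (2000), 721--728.

\bibitem{PTvL} B. Poonen, D. Testa, and R. van Luijk. Computing N\'eron--Severi groups and cycle class groups. \emph{Compos. Math.} 151 (2015), 713--734.

\bibitem{Sabbah} C. Sabbah. Proximit\'e \'evanescente. II. \emph{Compositio Math.} 64 (1987), 213--241.

\bibitem{SST} M. Saito, B. Sturmfels, and N. Takayama. \emph{Gr\"obner Deformations of Hypergeometric Differential Equations}. Springer, 2000.

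\bibitem{Tveiten} K. Tveiten. B-splines, polytopes and their characteristic $D$-modules. arXiv:1306.6864.

\bibitem{ViuSos} J. Viu-Sos. A semi-canonical reduction for periods of Kontsevich--Zagier. \emph{Int. J. Number Theory} 17 (2021), 147--174.

\end{thebibliography}
\end{document}
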